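\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
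\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Theta divisors and secant varieties]{Tangent cones of theta divisors and secant varieties of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq 2$, and let $C$ be a general curve of genus $g\geq (r+1)^2+3r$. We prove that the tangent cones to the theta divisor at its points of multiplicity $r+1$ span all forms of degree $r+1$ vanishing on the $(r-1)$-th secant variety of the canonical curve. For general curves, this extends the theorem of Andreotti--Mayer and Green on quadrics of rank four to every multiplicity. We also prove that the translates of the theta divisor containing a Brill--Noether locus of the expected dimension are parametrized, as a scheme, by a difference variety. This answers a question of Welters for general curves.
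\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties in this paper are complex. Let $C$ be a nonsingular projective curve of genus $g\geq 2$ with canonical bundle $K$. Let $W^r_d\subseteq \Pic^d(C)$ be the scheme of line bundles with at least $r+1$ independent sections, and let $\Theta:=W^0_{g-1}$ be the theta divisor. We write
$$
\Sigma_k\subseteq \PP^{g-1}
$$
for the \emph{$k$-th secant variety} of the canonical curve, the closure of the union of the spans of $k+1$ of its points. Suppose that $L\in\Theta$ has $h^0(L)=r+1$. By the Riemann--Kempf theorem \cite{Kempf}, $\Theta$ has multiplicity $r+1$ at $L$, and its tangent cone there is defined by
$$
\delta(L):=\det(\sigma_i\sigma'_j)_{0\leq i,j\leq r}\in S^{r+1}H^0(K),
$$
where $(\sigma_i)$ and $(\sigma'_j)$ are bases of $H^0(L)$ and $H^0(K\otimes L^{-1})$. This form vanishes on $\Sigma_{r-1}$ (see \cite[Theorem VI.1.6]{ACGH}), and no nonzero form of smaller degree does. The problem is whether the theta divisor accounts for all equations of this degree, that is, whether
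\begin{equation}\label{eq:span}
I(\Sigma_{r-1})_{r+1}=\operatorname{span}\{\delta(L)\mid L\in\Theta,\ h^0(L)=r+1\}.
\end{equation}
For $r=1$ this is the classical problem on quadrics of rank four. Andreotti--Mayer \cite{AM} solved it for general curves, and after the work of Arbarello--Harris \cite{AH}, Green \cite{Green} solved it for all nonhyperelliptic curves of genus at least four (see also \cite{SV}). For $r\geq 2$, as far as we know, only the inclusion $\supseteq$ has been established. Determinantal equations for curves and their secant varieties are known for embeddings of large degree (see e.g., \cite{AP, EKS}), but those results do not reach the canonical embedding.

\medskip

Our main result is that \eqref{eq:span} holds for every $r\geq 2$ on a general curve of genus
$$
g\geq (r+1)^2+3r
$$
(see Theorem \ref{thm:main}). For instance, the cubic tangent cones at the triple points of $\Theta$ span the cubics through the variety of secant lines once $g\geq 15$. The theta divisor of a general curve has points of multiplicity $r+1$ exactly when $g\geq (r+1)^2$. Thus for each $r$ our result covers all but the first $3r$ genera in which such points exist. We leave those genera open.

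\medskip

We also treat a global counterpart of the problem, in which secant varieties are replaced by the \emph{difference varieties}
$$
C_a-C_b:=\{\cO_C(D-D')\mid D,D' \text{ effective of degrees } a,b\}\subseteq \Pic^{a-b}(C).
$$
Welters \cite{Welters} proved for $g\geq 5$ that the translations carrying $W^1_{g-1}$ into $\Theta$ are precisely the points of $C-C$. A question going back to that paper, and taken up by Teixidor i Bigas \cite{Teixidor}, is whether more generally
\begin{equation}\label{eq:welters}
\{\alpha\in \Pic^0(C)\mid \alpha+W^r_d\subseteq W^{r-k}_d\}=C_k-C_k
\end{equation}
when $0\leq k\leq r$, $d\leq g-1$ and $W^r_d\neq\emptyset$. This fails on some special curves (see Remark \ref{rem:bielliptic}). We show that on any curve for which $W^r_d$ has the expected nonnegative dimension, the scheme of translations carrying $W^r_d$ into $\Theta$ is the reduced variety $C_{g-1-d+r}-C_r$ (see Theorem \ref{thm:dual}). For $r=0$ this is due to Pareschi--Popa \cite{PP}, and scheme structures in the case of $C-C$ were studied by Izadi \cite{Izadi}. We deduce \eqref{eq:welters} for a general curve, for all $r\geq1$ and with no further restriction on the genus (see Corollary \ref{cor:welters}).

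\medskip

Both results come from Bott's theorem on a Grassmann bundle over the Jacobian, combined with the Fourier--Mukai description of Picard bundles \cite{Mukai}. We prove \eqref{eq:span} by an induction that passes from a secant variety for a line bundle $B$ to the next smaller one for $B(-2p)$. This pattern is that of the description of tangent cones of secant varieties by Ein--Niu--Park \cite[Theorem 3.2]{ENP2}. Their theorem requires large degree, and we use only its elementary counterpart \eqref{eq:partial} for equations. The inductive step rests on a Lefschetz theorem for varieties of linear series (Section \ref{sec:lefschetz}) and on the degeneration of a spectral sequence, which is forced by an action of $\mathfrak{sl}_2$ (Section \ref{sec:equations}).

\section{Symmetric products and Picard bundles}\label{sec:prelim}

\noindent We fix here the notation for the rest of the paper and collect the standard results that we need. Our reference for Brill--Noether theory is \cite{ACGH}. Let $C_a$ be the $a$-th symmetric product of $C$, and let $\Delta\subseteq C^a$ be the union of the pairwise diagonals.

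\begin{definition}[{cf. \cite[Definition 3.2]{ENP1}}]
Let $B$ be a line bundle on $C$. We denote by $N_{a,B}$ the line bundle on $C_a$ whose local sections are the alternating sections of $B^{\boxtimes a}$. We denote by $A_{a,B}$ the one whose local sections are the symmetric sections of $B^{\boxtimes a}$ vanishing on $\Delta$. Put
$$
I_a(B):=H^0(C_a,A_{a,B})\subseteq S^aH^0(B),\qquad I_0(B):=\CC .
$$
\end{definition}

The pullbacks of $N_{a,B}$ and $A_{a,B}$ to $C^a$ are $B^{\boxtimes a}(-\Delta)$ and $B^{\boxtimes a}(-2\Delta)$, and $N_{a,B}\otimes N_{a,B'}=A_{a,B\otimes B'}$. Replacing $B$ by $B(q)$ twists both bundles by the divisor $X_q:=q+C_{a-1}$. A form of degree $r+1$ vanishes on the spans of any $r$ points of the canonical curve if and only if its polarization vanishes on $\Delta\subseteq C^{r+1}$. Hence
\begin{equation}\label{eq:ideal}
I(\Sigma_{r-1})_{r+1}=I_{r+1}(K).
\end{equation}
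After trivializing $B$ at a point $q$, evaluation of one variable at $q$ gives an exact sequence
\begin{equation}\label{eq:partial}
0\longrightarrow I_a(B(-q))\longrightarrow I_a(B)\xrightarrow{\ \partial_q\ } I_{a-1}(B(-2q)).
\end{equation}

\medskip

Fix integers $r,e\geq 0$ and set
$$
n:=r+1,\qquad d:=g-1-e,\qquad \rho:=g-n(n+e),\qquad P:=\Pic^d(C).
$$
Fix a point $p\in C$. Let $\cL$ be the Poincar\'e bundle on $C\times P$ that is trivial on $\{p\}\times P$, and let $\pi$ be the projection to $P$. For a divisor $D=\sum n_ix_i$, put $\cL_D:=\bigotimes(\cL|_{\{x_i\}\times P})^{n_i}$. These bundles are algebraically trivial, and $D\mapsto\cL_D$ identifies $\Pic^0(C)$ with $\Pic^0(P)$. A vector bundle on $P$ is \emph{homogeneous} if it is an iterated extension of algebraically trivial line bundles.

For an effective divisor $Z$ of large degree, $R\pi_*\cL$ is represented by the complex
$$
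\cE:=[E\xrightarrow{\ \gamma\ }F],\qquad E:=\pi_*\cL(Z),\qquad F:=\pi_*(\cL(Z)/\cL),
$$
in degrees $0,1$. We write $m:=\rk E$ and always assume $m>2n$. The bundle $F$ is homogeneous of rank $m+e$, and $\det E^*$ is a principal polarization. The scheme $W^r_d$ is defined by the minors of size $m-r$ of $\gamma$. Exterior powers of complexes are formed with the Koszul sign rule. They preserve quasi-isomorphisms of bounded complexes of vector bundles, since the characteristic is zero.

The first lemma is the computation of the cohomology of the Poincar\'e bundle \cite[\S13]{Mumford}, combined with the seesaw principle and base change.

\begin{lemma}\label{lem:mumford}
Let $Y$ be a variety, and let $\cN$ be a line bundle on $Y\times P$ that is algebraically trivial on each $\{y\}\times P$. Let $f\colon Y\to\Pic^0(P)$ be its classifying map. Then for any $L_0\in P$,
$$
R\pr_{Y,*}\cN\cong \cN|_{Y\times\{L_0\}}\otimes \mathbf{L}f^*\CC_0[-g],
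$$
where $\CC_0$ is the skyscraper sheaf at the origin.
\end{lemma}

\begin{lemma}\label{lem:negative}
Let $H$ be homogeneous, and let $t\geq 1$ and $u,v\geq 0$. Then
$$
H^j\big(P,(\det E)^{t}\otimes E^{\otimes u}\otimes (E^*)^{\otimes v}\otimes H\big)=0\quad\text{for } j<g-v.
$$
\end{lemma}

\begin{proof}
We may assume that $H$ is a line bundle. We have $E=R\pi_*\cL(Z)$ and $E^*=R\pi_*(K\otimes\cL^{-1}(-Z))[1]$. By the K\"unneth formula, the group is $H^{j+v}$ of a line bundle on $C^{u+v}\times P$. This line bundle is anti-ample on every fiber over $C^{u+v}$, so its direct image on $C^{u+v}$ is concentrated in degree $g$.
\end{proof}

Let $\varpi\colon\Gr(n,E)\to P$ be the Grassmann bundle of rank $n$ subspaces, with tautological subbundle $\cS$. The variety of linear series $G^r_d\subseteq\Gr(n,E)$ is the zero scheme of $\cS\to F$. The Koszul complex $\cK$ of this section has terms
$$
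\cK_j=\wedge^j(\cS\otimes F^*)=\bigoplus_{|\nu|=j}\Sch_\nu\cS\otimes\Sch_{\nu'}F^*,
$$
where $\nu$ runs over partitions with at most $n$ parts and $\nu_1\leq m+e$, and $\nu'$ is the transpose. Bott's theorem takes the following form.

\begin{lemma}[{\cite[\S4.1]{Weyman}}]\label{lem:bott}
Let $\mu=(\mu_1\geq\dots\geq\mu_n)$ be integers. Then $R\varpi_*\Sch_\mu\cS=0$ unless there is an integer $0\leq t\leq n$ such that $\mu_l\geq m-n+t$ for $l\leq t$ and $\mu_l\leq t$ for $l>t$. In that case $R\varpi_*\Sch_\mu\cS=\Sch_\lambda E[-t(m-n)]$, where
$$
\lambda=(\mu_1-m+n,\dots,\mu_t-m+n,\ \underbrace{t,\dots,t}_{m-n},\ \mu_{t+1},\dots,\mu_n).
$$
\end{lemma}

We call $t$ the \emph{level} of $\mu$. The bundle $\Sch_\lambda E$ is a direct summand of $(\det E)^t\otimes E^{\otimes u}\otimes(E^*)^{\otimes v}$ for some $u$ and for
\begin{equation}\label{eq:v}
v=\sum_{l>t}(t-\mu_l).
\end{equation}

Finally, a linear series with vanishing orders $\alpha_0<\dots<\alpha_k$ at $p$ has \emph{weight} $\sum(\alpha_i-i)$.

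\begin{theorem}[{\cite{Gieseker}, \cite[Theorem 4.5]{EH}}]\label{thm:BN}
Let $(C,p)$ be a general pointed curve, and let $k,h\geq 0$ satisfy $g-h+k>0$. Put $\rho(k,h):=g-(k+1)(g-h+k)$. Then $G^k_h$ is smooth and $W^k_h$ is reduced. Both have pure dimension $\rho(k,h)$, and they are empty if this number is negative. The series of weight $w$ at $p$ form a locus of dimension at most $\rho(k,h)-w$ in $G^k_h$.
\end{theorem}

\section{Theta divisors containing a Brill--Noether locus}\label{sec:dual}

\noindent This section is devoted to Welters' question. The curve $C$ is arbitrary unless we say otherwise. Put $P':=\Pic^e(C)$. Let $\cT$ be the pullback of $\cO(\Theta)$ under the addition map $P\times P'\to\Pic^{g-1}(C)$, and let $\vartheta$ be its canonical section. Following \cite{PP}, the \emph{theta-dual} of a closed subscheme $W\subseteq P$ is the largest closed subscheme $T(W)\subseteq P'$ such that $\vartheta$ vanishes on $W\times T(W)$. When $W$ is reduced, it is the scheme-theoretic intersection of the divisors $\Theta-L$ for $L\in W$.

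For a bounded complex $\cF$ of coherent sheaves on $P$, set
$$
\Phi(\cF):=\big(R\pr_{2,*}(\pr_1^*\cF\otimes\cT)\big)^\vee ,
$$
where $\vee$ is the derived dual. The section $\vartheta$ identifies $\Phi(\cO_P)$ with $\cO_{P'}$. By cohomology and base change, the ideal of $T(W)$ is the image of $\cH^0\Phi(\cO_W)\to\cO_{P'}$. Thus we have an injection
\begin{equation}\label{eq:inject}
\cO_{T(W)}\hookrightarrow\cH^0\Phi(I_W).
\end{equation}

\begin{lemma}\label{lem:transform}
Let $z$ be a divisor of degree $e-u+v$, and define $\psi\colon C^u\times C^v\to P'$ by $\psi(x,y)=\cO_C(\sum x_i-\sum y_j+z)$. There is an $\mathfrak S_u\times\mathfrak S_v$-linearized line bundle $\cA$ on $C^u\times C^v$ and an equivariant isomorphism
$$
\Phi\big(\det E\otimes\det F^*\otimes E^{\otimes u}\otimes(E^*)^{\otimes v}\otimes\cL_z\big)\cong R\psi_*\cA[u].
$$
\end{lemma}

\begin{proof}
For $\xi=\cO_C(D)\in P'$, we have
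$$
\cT|_{P\times\{\xi\}}\cong(\det R\pi_*\cL(D))^{-1}\cong\det E^*\otimes\det F\otimes\cL_D^{-1}.
$$
As in Lemma \ref{lem:negative}, the complex to be dualized is the direct image, shifted by $[v]$, of a line bundle on $C^{u+v}\times P'\times P$. On the copy of $P$ over $(x,y,\xi)$, this line bundle is $\cL_{\sum x_i-\sum y_j+z-D}$. Its classifying map is $\psi(x,y)-\xi$, which is smooth and has the graph of $\psi$ as its zero fiber. By Lemma \ref{lem:mumford}, the complex is $R\psi_*\cA'[v-g]$ for a line bundle $\cA'$. Grothendieck duality for $\psi$, of relative dimension $u+v-g$, gives the formula. Every step is compatible with permuting the factors.
\end{proof}

\begin{lemma}\label{lem:birational}
If $\dim W^r_d=\rho\geq0$, then the map $C_{r+e}\times C_r\to C_{r+e}-C_r$ is birational.
\end{lemma}

\begin{proof}
For $r=0$ this is the Abel map in degree $e\leq g-1$. Let $r\geq 1$. Then $2r+e\leq g-2$. Moreover $C$ is not hyperelliptic, since otherwise $\dim W^r_d=d-2r>\rho$. At a general pair $(D,D')$, the image of the differential is the span of $D+D'$ in $H^0(K)^*$. Hence the map is generically finite. By the general position theorem, this span contains no further point of the canonical curve. Any pair in the same general fiber is therefore obtained from $(D,D')$ by exchanging subdivisors $D_1\leq D$ and $D_1'\leq D'$, and then $2D_1\sim 2D_1'$. As the points are general, $D_1=D_1'=0$.
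\end{proof}

We can now determine the theta-dual of a Brill--Noether locus.

\begin{theorem}\label{thm:dual}
Let $d=g-1-e$ with $e\geq0$, and assume that $\dim W^r_d=\rho\geq 0$. Then $T(W^r_d)$ is the reduced variety $C_{r+e}-C_r$. If in addition $W^r_d$ is reduced, then
$$
C_{r+e}-C_r=\bigcap_{L\in W^r_d}(\Theta-L)\quad\text{as schemes.}
$$
\end{theorem}

\begin{proof}
Write $W:=W^r_d$ and $T:=T(W)$. Let $\xi=\cO_C(D-D')$ with $D\in C_{r+e}$ and $D'\in C_r$, and take $Z\geq D$. The divisor $\Theta-\xi$ is defined by the determinant of $E\to\pi_*(\cL(Z)/\cL(D-D'))$. The induced map to the quotient $\pi_*(\cL(Z)/\cL(D))$, which has rank $m-r$, factors through $\gamma$. By Laplace expansion, the determinant lies in $I_W$. So $T$ contains $C_{r+e}-C_r$ as a set.

Now take $Z$ reduced, so that $F=\bigoplus_{x\in Z}\cL_x$. Since $W$ has the expected codimension, the Lascoux complex $R_\bullet$ of $\gamma$ resolves $\cO_W$ (see \cite{Lascoux} and \cite[\S6.1]{Weyman}). It has one summand $\Sch_\lambda E\otimes\Sch_{\nu'}F^*$ for each partition $\nu$ in $\cK$ that has a level $t$. Here $\lambda$ is given by Lemma \ref{lem:bott} with $\mu=\nu$, and the summand lies in $R_i$ with $i=|\nu|-t(m-n)$. The only summand of level $0$ is $R_0=\cO_P$. We regard $R_{\geq 1}$ as a resolution of $I_W$, so that $R_i$ contributes $\Phi(R_i)[1-i]$ to $\Phi(I_W)$. The differential strictly decreases $|\nu|$, so it cannot increase the level. Thus the summands of level $1$ form a subcomplex $R'\subseteq R_{\geq1}$.

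Consider a summand of level $t\geq 2$. With $v$ as in \eqref{eq:v},
$$
i+v\leq t(n+e)+t(n-t)=n(n+e)-(n-t)(n+e-t)\leq g.
$$
By Lemma \ref{lem:negative}, its twist by any $\cT|_{P\times\{\xi\}}$ has no cohomology in degrees less than $i$. Its transform under $\Phi$ therefore lies in degrees at most $-i$, and its contribution to $\Phi(I_W)$ lies in negative degrees. Hence $\cH^0\Phi(R_{\geq1}/R')=0$, and \eqref{eq:inject} gives an injection
$$
\cO_T\hookrightarrow\cH^0\Phi(R').
$$

The summands of level $1$ have $\nu=(m-r+u,1^b)$ with $0\leq u\leq r+e$ and $0\leq b\leq r$, and then $i=u+b+1$. The bundle $\Sch_\lambda E$ is a direct summand of $\det E\otimes S^uE\otimes\wedge^{r-b}E^*$. The bundle $\Sch_{\nu'}F^*\otimes\det F$ is a direct sum of line bundles $\cL_z$ with $\deg z=r+e-u-b$. For $b=0$ it is $\wedge^{r+e-u}F$, so each subdivisor $0\leq z\leq Z$ of that degree occurs once. By Lemma \ref{lem:transform}, the contribution of such a summand to $\Phi(R')$ is a direct summand of $\bigoplus_zR\psi_*\cA[-b]$. All these contributions lie in nonnegative degrees, and only those with $b=0$ reach degree zero. It follows that $\cO_T$ has a finite filtration whose graded pieces embed in sheaves $\psi_*\cA$, with
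$$
\psi(C^u\times C^r)=C_u-C_r+z,\qquad 0\leq z\leq Z,\quad \deg z=r+e-u.
$$
Each $\psi_*\cA$ is a torsion-free sheaf on this integral variety. Hence every associated point of $T$ is the generic point of some $C_u-C_r+z$.

The scheme $T$ does not depend on $Z$ and has finitely many associated points. On the other hand, $C_u-C_r+z$ moves with $z$ when $\deg z>0$, because it is a proper subvariety of $P'$ and $C-C$ generates $\Pic^0(C)$. Choosing $Z$ general, we conclude that the only associated point of $T$ is the generic point of $C_{r+e}-C_r$.

At this point only the summand with $u=r+e$ and $b=0$ contributes. It comes from a direct summand of $S^uE\otimes\wedge^rE^*$, so it lies in the eigensheaf of $\psi_*\cA$ for a character of $\mathfrak S_u\times\mathfrak S_r$. By Lemma \ref{lem:birational}, this eigensheaf has generic rank one. Thus $T$ is reduced.
\end{proof}

\begin{corollary}\label{cor:welters}
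Let $C$ be general. Let $r\geq 1$ and $d\leq g-1$, and assume that $W^r_d\neq\emptyset$. Then \eqref{eq:welters} holds for all $0\leq k\leq r$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ is clear. If $\alpha+W^r_d\subseteq W^{r-k}_d$, then every point of $\alpha+C_{r-k+e}-C_{r-k}$ carries $W^r_d$ into $\Theta$. By Theorems \ref{thm:BN} and \ref{thm:dual},
$$
\alpha+C_{r-k+e}-C_{r-k}\subseteq C_{r+e}-C_r .
$$
We have $g\geq n(n+e)\geq 2(2r+e)$. We cancel one copy of $C$ or of $-C$ at a time, and by symmetry it suffices to prove the following: if $u\geq 1$, $g\geq 2(u+v)$ and $\beta+C\subseteq C_u-C_v$, then $\beta\in C_{u-1}-C_v$.

Write $\beta+x\sim D_x-D'_x$ for each $x\in C$, and fix $y\in C$. Then
$$
D_x+D'_y+y\ \sim\ D_y+D'_x+x .
$$
By Theorem \ref{thm:BN}, $C$ has no pencil of degree $u+v$ and only finitely many of degree $u+v+1$. The latter are thus complete and base point free. Only finitely many of their members contain $D_y\neq0$, so for general $x$ the two divisors above are equal. Hence $x\in D_x$, and $\beta\in C_{u-1}-C_v$.
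\end{proof}

\begin{remark}\label{rem:bielliptic}
Some hypothesis on $C$ is necessary, because of the familiar translation invariance of Brill--Noether loci on bielliptic curves (cf. \cite{Teixidor}). Let $f\colon C\to C'$ be a double cover of an elliptic curve, with $r\geq2$ and $g\geq (r+1)^2$. For $L\in W^r_{g-1}$, the bundle $f_*L$ has rank two, degree zero and at least three sections. It is therefore the sum of a positive and a negative line bundle. So $W^r_{g-1}$ is invariant under $f^*\Pic^0(C')$. The variety $C_r-C_r$ is not, since its general tangent spaces have no nonzero vector in common. Thus \eqref{eq:welters} fails for $k=r$.
\end{remark}

\section{Cohomology on varieties of linear series}\label{sec:lefschetz}

\noindent For the rest of the paper $(C,p)$ is a general pointed curve, $e=0$, and $\rho=g-n^2\geq 0$. We write $G:=G^r_{g-1}$. By Theorem \ref{thm:BN}, $G$ is smooth of dimension $\rho$, so $\cK$ resolves $\cO_G$. The aim of this section is to compare cohomology on $P$ with cohomology on $G$. We omit pullbacks from the notation.

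For $0\leq i,u\leq n$, restriction $E^*\to\cS^*$ followed by multiplication with the $i$-th power of $\id_\cS\in\cS^*\otimes\cS$ gives a map of complexes on $G$,
$$
\wedge^{u-i}\cE^\vee\longrightarrow\wedge^u\cS^*\otimes\wedge^i\cS .
$$
The source is understood to be zero when $u<i$.

\begin{proposition}\label{prop:lefschetz}
Let $V=S^kE\otimes H$ with $k\geq 0$ and $H$ homogeneous. The cone of
$$
R\Gamma(P,\wedge^{u-i}\cE^\vee\otimes V)\longrightarrow R\Gamma(G,\wedge^u\cS^*\otimes\wedge^i\cS\otimes V)
$$
has no cohomology in degrees less than $\rho$.
\end{proposition}

\begin{proof}
By Pieri's rule, $\wedge^u\cS^*\otimes\wedge^i\cS$ is a multiplicity-free sum of bundles $\Sch_\kappa\cS$ with all $\kappa_l\in\{1,0,-1\}$. The only summand with $\kappa_1\leq 0$ is $\wedge^{u-i}\cS^*$, embedded by multiplication with $\id_\cS^i$. Each $\cK_j\otimes\Sch_\kappa\cS$ is a sum of bundles $\Sch_\mu\cS\otimes\Sch_{\nu'}F^*$ with $|\nu|=j$. Here $\mu-\nu$ is a weight of $\Sch_\kappa$ and $\mu-\kappa$ is a weight of $\Sch_\nu$. Thus
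$$
|\mu_l-\nu_l|\leq 1\quad\text{and}\quad\mu_l\geq\kappa_l\quad\text{for all } l.
$$
If $\mu$ has level $0$, then $\kappa_1\leq0$ and $\nu=(1^j)$, so $j\leq n$. If $\mu$ has positive level, then $j\geq\nu_1\geq m-n>n$.

First consider the subcomplex $\cK_{\leq n}\otimes\Sch_\kappa\cS$. Its terms have no higher direct images, and its direct image is zero if $\kappa_1>0$. If $\Sch_\kappa\cS=\wedge^w\cS^*$, where $w=u-i$, its direct image has terms $S^jF^*\otimes\wedge^{w-j}E^*$. These are the terms of $\wedge^w\cE^\vee$. The maps $E^*\to\cS^*$ and $\id_{F^*}\otimes\id_\cS\colon F^*\to\cK_1\otimes\cS^*$ form a chain map $\cE^\vee\to\cK\otimes\cS^*$. Multiplication in $\cK$ extends it to a chain map
$$
\wedge^w\cE^\vee\longrightarrow\varpi_*(\cK_{\leq n}\otimes\wedge^w\cS^*),
$$
which lifts the restriction map to $G$. Since $w\leq n$, it is nonzero in each degree $j\leq w$. On fibers it is equivariant for $GL(E)\times GL(F)$, so it is an isomorphism by Schur's lemma.

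The cone is therefore computed by the summands of level $t\geq 1$. By Lemmas \ref{lem:bott} and \ref{lem:negative}, such a summand contributes only in degrees at least $g-v+t(m-n)-|\nu|$, with $v$ as in \eqref{eq:v}. Now
$$
v+|\nu|=\sum_{l\leq t}\nu_l+\sum_{l>t}(t-\mu_l+\nu_l)\leq tm+(n-t)(t+1)\leq tm+(n-t)n .
$$
Hence these degrees are at least $g-n^2=\rho$.
\end{proof}

We now impose vanishing at $p$. Fix $0\leq s\leq n$, put $a:=n-s$, and choose $Z\geq np$. Define the homogeneous bundles
$$
F_+:=\pi_*(\cL(Z)/\cL(-sp)),\qquad F_-:=\pi_*(\cL(Z)/\cL(sp)),\qquad \Lambda:=\pi_*(\cL/\cL(-sp))\subseteq F_+ .
$$
We consider the following complexes in degrees $0,1$, the second being obtained by duality:
$$
\cU:=[E\to F_+]\simeq R\pi_*\cL(-sp),\qquad \cU':=[F_-^*\to E^*]\simeq R\pi_*(K\otimes\cL^{-1}(-sp)).
$$
On $G$ we also have the complexes, starting in degree $0$,
$$
\cU_0:=[\cS\to\Lambda],\qquad \cU_0':=[F_-^*\to E^*\to\cS^*],
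$$
with their evident maps $\cU_0\to\cU$ and $\cU_0'\to\cU'$. Let $Y_1\subseteq G$ be the locus where $\cS\to\Lambda$ is not surjective. Let $Y_2\subseteq G$ be the locus where $E/\cS\to F_-$ is not injective, that is, where $h^0(L(sp))>n$. Outside $Y_1$, the complex $\cU_0$ is quasi-isomorphic to a vector bundle of rank $a$. The same holds for $\cU'_0$ outside $Y_2$.

\begin{lemma}\label{lem:codim}
The loci $Y_1$ and $Y_2$ have codimension at least $a+1$ in $G$, and $Y_1\cap Y_2$ has codimension at least $2a+2$.
\end{lemma}

\begin{proof}
Stratify $G$ by the vanishing orders $\alpha_0<\dots<\alpha_r$ at $p$ of the series $(L,U)$, and let $w$ be the weight. On $Y_1$ we have $s\geq1$ and $\alpha_i>i$ for all $i\geq s-1$, so $w\geq a+1$. Theorem \ref{thm:BN} gives the bound for $Y_1$. For the other two bounds, it suffices to show that $Y_2$ meets a stratum of weight $w$ in dimension at most $\rho-w-a-1$.

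For $(L,U)\in Y_2$, choose $U\subseteq U^+\subseteq H^0(L(sp))$ with $\dim U^+=n+1$. Suppose first that $U^+\not\subseteq H^0(L)$. Then $U=U^+\cap H^0(L)$ is determined by $U^+$. The last $n$ vanishing orders of $U^+$ are $\alpha_i+s$, so its weight is at least $w+n(s-1)$. By Theorem \ref{thm:BN}, such series depend on at most
$$
g-(n+1)(n+1-s)-n(s-1)-w=\rho-w-a-1
$$
parameters.

Suppose next that $U^+\subseteq H^0(L)$. The vanishing orders of $(L,U^+)$ are the $\alpha_i$ and one further integer. Say that exactly $l$ of the $\alpha_i$ are smaller than this integer. Then $(L,U^+)$ has weight at least $w-(n-l)$. The hyperplane $U$ contains the $(n-l)$-dimensional space of sections in $U^+$ of larger order, so it moves in at most $l$ parameters. The total is at most
\[
g-(n+1)^2-w+(n-l)+l=\rho-w-n-1.\qedhere
\]
\end{proof}

Let $W^\circ\subseteq W^r_{g-1}$ be the set of $L$ with
$$
h^0(L)=n,\qquad h^0(L(-np))=h^0(K\otimes L^{-1}(-np))=0 .
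$$
It is the complement of $Y_1\cup Y_2$ for $s=n$. So it is a dense open subset of $G$, and it avoids $Y_1\cup Y_2$ for every $s$.

Put $\cM_j:=\wedge^j\cU^\vee\otimes\wedge^j\cU'^\vee$. The sum $\cM:=\bigoplus_j\cM_j$ is a graded-commutative differential graded algebra. Multiplication, the inclusion $K(-2sp)\subseteq K$ and the trace define a pairing $\cU\otimes\cU'\to\cO_P[-1]$. It is adjoint to the natural map $R\pi_*\cL(-sp)\to R\pi_*\cL(sp)$. Hence it is represented by the cycle $c\in\cM_1$ of degree $-1$ whose components are, up to sign, $\id_E$ and the projection $F_+\to F_-$. As $c$ is odd, $c^2=0$.

The next statement is what we need from this section.

\begin{proposition}\label{prop:key}
Assume that $r\geq2$ and $\rho\geq 3r$. Let $\chi\in\HH^0(P,\cM_a)$, viewed as a morphism $\wedge^a\cU\otimes\wedge^a\cU'\to\cO_P$. Suppose that for every $L\in W^\circ$ the induced linear form on
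$$
\wedge^aH^0(L(-sp))\otimes\wedge^aH^0(K\otimes L^{-1}(-sp))
$$
is zero. Then $c\chi=0$ in $\HH^{-1}(P,\cM_{a+1})$.
\end{proposition}

\begin{proof}
Adjoin to $\cM$ a variable $\tau$ of degree $-2$ whose differential is $c$, and consider the complex
$$
\cQ:=\bigoplus_{i=0}^a\cM_{a-i}\tau^i\ \supseteq\ \cM_a .
$$
(Complexes of this kind describe the linear strands of the Lascoux resolution; compare \cite{AW}.) Since $c^2=0$, the rule $\sum x_i\tau^i\mapsto cx_0$ defines a chain map $\cQ\to\cM_{a+1}[-1]$. It is thus enough to prove that $\chi$ vanishes in $\HH^0(P,\cQ)$.

On $G$, put $\cF:=\wedge^a\cU_0^\vee\otimes\wedge^a\cU_0'^\vee$. The map $\Lambda\to F_-$ is zero. Hence the image of $c$ in $\cU_0^\vee\otimes\cU_0'^\vee$ is the inclusion $\cS\to E$, up to sign. This is the differential of $\pm\id_\cS$, which has degree $-2$. Sending $\tau$ to that element defines a chain map $\cQ\to\cF$ on $G$. We claim that both maps
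\begin{equation}\label{eq:two}
\HH^0(P,\cQ)\longrightarrow\HH^0(G,\cF)\longrightarrow \HH^0(G\setminus(Y_1\cup Y_2),\cF)
\end{equation}
are injective.

For the first map, we filter $\cQ\to\cF$ in three steps. First filter $\cQ$ by the exponent $i$ of $\tau$, and $\cF$ by the number $i$ of factors $\cS$ from $\cU_0'^\vee=[\cS\to E\to F_-]$. The graded pieces are the maps
$$
\wedge^{a-i}\cU^\vee\otimes\wedge^{a-i}\cU'^\vee[2i]\longrightarrow\wedge^a\cU_0^\vee\otimes\wedge^i\cS\otimes\wedge^{a-i}\cU'^\vee[2i].
$$
Next use the subcomplexes $\cE^\vee\subseteq\cU^\vee$ and $\cS^*\subseteq\cU_0^\vee$, which have the same quotient $\Lambda^*[1]$. Finally filter $\wedge^{a-i}\cU'^\vee$ by its terms. The resulting pieces are the maps of Proposition \ref{prop:lefschetz} with
$$
u=a-l,\qquad V=S^kE\otimes\wedge^{a-i-k}F_-\otimes S^l\Lambda^*,
$$
shifted by $[2i+k+l]$, where $i+k\leq a$ and $l\leq a$. If $s\geq1$, the shift is at most $3a\leq 3r$. If $s=0$, then $\Lambda=0$ and the shift is at most $2n\leq 3r$. As $\rho\geq 3r$, the cone of $R\Gamma(P,\cQ)\to R\Gamma(G,\cF)$ has no cohomology in negative degrees. So the first map in \eqref{eq:two} is injective.

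For the second map, note that $\cU_0'^\vee\simeq[E/\cS\to F_-]$. Hence each of $\wedge^a\cU_0^\vee$ and $\wedge^a\cU_0'^\vee$ is quasi-isomorphic to a complex of vector bundles in degrees $[-a,0]$. They are line bundles outside $Y_1$ and $Y_2$, respectively. Thus $\cF$ is locally represented by vector bundles in degrees $[-2a,0]$, and in degrees $[-a,0]$ outside $Y_1\cap Y_2$. On a smooth variety, the local cohomology of a vector bundle along a closed set vanishes below the codimension. We apply this with Lemma \ref{lem:codim}, first along $Y_1\cap Y_2$ and then along the rest of $Y_1\cup Y_2$. We obtain $\HH^0_{Y_1\cup Y_2}(G,\cF)=0$, which proves the claim.

Outside $Y_1\cup Y_2$, the complex $\cF$ is a line bundle. The value at $L\in W^\circ$ of the section defined by $\chi$ is the linear form in the statement. Since $W^\circ$ is dense and $G$ is reduced, this section is zero.
\end{proof}

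\section{Equations of secant varieties of canonical curves}\label{sec:equations}

\noindent We now prove \eqref{eq:span}. We keep the notation of Section \ref{sec:lefschetz}, with $0\leq s\leq r$, and put $B:=K(-2sp)$.

For $b\geq 1$, let $\cN_b$ be the line bundle on $C_b\times C_b\times P$ obtained from $\cL$ whose fiber over $L\in P$ is $N_{b,L(-sp)}\boxtimes N_{b,K\otimes L^{-1}(-sp)}$. Taking alternating parts in the K\"unneth formula gives
$$
\wedge^b\cU\otimes\wedge^b\cU'\simeq R\pr_{P,*}\cN_b .
$$
On the diagonal of $C_b\times C_b$, the bundle $\cN_b$ restricts to $A_{b,B}\boxtimes\cO_P$. We thus get a morphism
$$
\wedge^b\cU\otimes\wedge^b\cU'\longrightarrow R\Gamma(C_b,A_{b,B})\otimes\cO_P .
$$
Composing it with a linear form $\phi\in H^j(C_b,A_{b,B})^*$ defines a class $[\phi]\in\HH^{-j}(P,\cM_b)$.

We first show that $\phi$ can be recovered from $[\phi]$. We use the classical device of an endomorphism acting with different eigenvalues on the rows of a spectral sequence (cf. \cite{Deligne}).

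\begin{proposition}\label{prop:casimir}
If $C$ has no pencil of degree $b$, then $\phi\mapsto[\phi]$ is injective for every $j$.
\end{proposition}

\begin{proof}
Write $X:=C_b$ and $J:=\Pic^b(C)$. By hypothesis, the Abel map $\iota\colon X\to J$ is a closed embedding. If $[\phi]=0$, then $\phi$ annihilates the image of the map
\begin{equation}\label{eq:edge}
H^{g+j}(X\times X\times P,\cN_b)\longrightarrow H^j(X,A_{b,B})\otimes H^g(P,\cO_P)
\end{equation}
given by restriction to the diagonal and K\"unneth projection. So it suffices to show that \eqref{eq:edge} is surjective.

Let $N\boxtimes N'$ be the fiber of $\cN_b$ over some $L_0\in P$. The restriction of $\cN_b$ to $\{(D,D')\}\times P$ is $\cL_{D-D'}$. By Lemma \ref{lem:mumford},
$$
\cC:=R\pr_{X\times X,*}\cN_b[g]\cong(N\boxtimes N')\otimes\mathbf{L}(\iota\times\iota)^*\cO_{\Delta_J},
$$
where $\Delta_J\subseteq J\times J$ is the diagonal. This complex lies in nonpositive degrees, and $\cH^0(\cC)$ is the line bundle $A_{b,B}$ on the diagonal of $X\times X$. The top direct image commutes with base change, so \eqref{eq:edge} is induced by $\cC\to\cH^0(\cC)$. By the projection formula, $(\iota\times\iota)_*\cC$ is the complex $\iota_*N\otimes^{\mathbf L}\iota_*N'$ on $\Delta_J=J$. It is therefore enough to show that the hypercohomology spectral sequence of this last complex degenerates at $E_2$.

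For a line bundle $M$ of degree $g-1+b$, the bundle $N_{b,M}$ is the inverse of the determinant of $R\Gamma(M(-D))$, for $D\in X$. So it is the pullback of a theta line bundle on $J$. Hence $N$ and $N'$ differ from $\cO_X(-\ell X_p)$ by pullbacks from $J$, where $\ell:=b+s\geq 1$. Let $V_0\to V_1$ be the analogue of $\cE$ on $J$. Then $X$ is the zero scheme of the regular section $\cO(-1)\to V_1$ on the bundle of lines $\PP(V_0)$, and $\cO_X(1)=\cO_X(X_p)$ (see \cite[Chapter VII, \S2]{ACGH}). We will construct an endomorphism of
\begin{equation}\label{eq:tensor}
\iota_*\cO_X(-\ell)\otimes^{\mathbf L}\iota_*\cO_X(-\ell)
\end{equation}
in the derived category of $\cO_J$-modules that acts on $\cH^{-i}$ as the scalar $(\ell+i)(\ell+i-1)$. These scalars are distinct for $i\geq0$. The endomorphism persists after twisting by a line bundle on $J$, so it forces the required degeneration.

Consider the Koszul algebra
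$$
\cD:=S^\bullet(V_0^*\otimes\CC^2)\otimes\wedge^\bullet(V_1^*\otimes\CC^2),
$$
bigraded by the two coordinates of $\CC^2$. It defines a complex of sheaves on $\PP(V_0)\times_J\PP(V_0)$. By the K\"unneth formula, the derived direct image of its twist by $\cO(-\ell,-\ell)$ is \eqref{eq:tensor}. The elementary matrices $\epsilon_{12},\epsilon_{21}\in\mathfrak{sl}_2$ act on $\cD$ as $\cO_J$-linear derivations of bidegrees $(1,-1)$ and $(-1,1)$. They commute with the differential and extend to all localizations. Hence $\Omega:=\epsilon_{12}\epsilon_{21}$ is an $\cO_J$-linear endomorphism of the twisted complex of sheaves, and it induces an endomorphism of \eqref{eq:tensor}.

We compute its action locally on $J$. Near a point of $\iota(X)$, the map $V_0\to V_1$ is the direct sum of an isomorphism and a map $(f_k)\colon\cO_J\to\cO_J^{\oplus(g-b)}$, where $(f_k)$ is a regular sequence defining $\iota(X)$. Setting the variables of the first summand equal to zero is an $\mathfrak{sl}_2$-equivariant quasi-isomorphism. So \eqref{eq:tensor} is locally the part of bidegree $(-\ell,-\ell)$ of
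$$
\cO_J[x_1^{\pm1},x_2^{\pm1}]\otimes\wedge^\bullet(\zeta_{1k},\zeta_{2k}),
$$
with differential $\zeta_{1k}\mapsto x_1f_k$ and $\zeta_{2k}\mapsto x_2f_k$. The elements $w_k:=x_1\zeta_{2k}-x_2\zeta_{1k}$ are $\mathfrak{sl}_2$-invariant cycles of bidegree $(1,1)$. Using $\zeta_{1k}/x_1$ and $w_k$ as the odd generators, we find that
$$
\cH^{-i}=(x_1x_2)^{-\ell-i}\,\cO_X\otimes\wedge^i(w_1,\dots,w_{g-b}).
$$
On this sheaf $\Omega$ acts through the operator $x_1\partial_{x_2}\circ x_2\partial_{x_1}$ applied to $(x_1x_2)^{-\ell-i}$. This is multiplication by $(\ell+i)(\ell+i-1)$, as desired.
\end{proof}

The pullback of $A_{a+1,B}$ under the addition map $C_a\times C\to C_{a+1}$ is a subsheaf of $A_{a,B}\boxtimes B\subseteq A_{a,B}\boxtimes K$. Applying the trace $H^1(C,K)\cong\CC$ on the second factor gives a map
$$
\tr\colon H^1(C_{a+1},A_{a+1,B})\longrightarrow I_a(B).
$$

\begin{lemma}\label{lem:trace}
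The map $\tr$ has the following properties.
\begin{enumerate}
\item For $\phi\in I_a(B)^*$, the classes $c[\phi]$ and $[\phi\circ\tr]$ in $\HH^{-1}(P,\cM_{a+1})$ agree up to a nonzero constant.
\item The image of $\tr$ contains $I_a(B(-q))$ for every point $q\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a nonzero constant, multiplication by $c$ is dual to the inclusion
$$
\wedge^{a+1}\cU\otimes\wedge^{a+1}\cU'\longrightarrow(\wedge^a\cU\otimes\cU)\otimes(\wedge^a\cU'\otimes\cU')
$$
followed by the pairing of $\cU$ with $\cU'$. Under the K\"unneth isomorphisms, this inclusion is pullback to $(C_a\times C)\times(C_a\times C)$. The pairing is restriction to the diagonal of $C\times C$ followed by the trace. To form $c[\phi]$, we then restrict to the diagonal of $C_a\times C_a$ and apply $\phi$. Altogether we have pulled back along
$$
C_a\times C\longrightarrow C_{a+1}\times C_{a+1},\qquad (D,x)\longmapsto(D+x,D+x),
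$$
taken the trace and applied $\phi$. This map factors through the diagonal of $C_{a+1}\times C_{a+1}$, so the result is $[\phi\circ\tr]$.

(2) Since $q\neq p$, the residue identifies $B(q)|_q$ with $\CC$. We get an exact sequence on $C_{a+1}$,
$$
0\longrightarrow A_{a+1,B}\longrightarrow A_{a+1,B(q)}\longrightarrow A_{a,B(-q)}\longrightarrow 0,
$$
whose last term is supported on $X_q\cong C_a$. Let $\beta\in H^1(A_{a+1,B})$ be the coboundary of $f\in I_a(B(-q))$. Take $D\in C_a$ with $q\notin D$. The curve $D+C\subseteq C_{a+1}$ meets $X_q$ transversally at the single point $D+q$. On this curve the sequence becomes
$$
0\longrightarrow B(-2D)\longrightarrow B(q-2D)\longrightarrow\CC_q\longrightarrow0,
$$
tensored with the fiber of $A_{a,B}$ at $D$. Thus $\beta|_{D+C}$ is the class of a simple pole at $q$ with residue $f(D)$, and its trace is $f(D)$. This trace is the value of $\tr(\beta)$ at $D$. Hence $\tr(\beta)=f$.
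\end{proof}

We arrive at the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $r\geq 2$, and let $C$ be a general curve of genus $g\geq(r+1)^2+3r$. Then the equations $\delta(L)$ of the tangent cones to $\Theta$ at its points of multiplicity $r+1$ span the space $I(\Sigma_{r-1})_{r+1}$.
\end{theorem}

\begin{proof}
Choose $p\in C$ general. For $L\in W^\circ$, choose bases $\sigma_0,\dots,\sigma_r$ of $H^0(L)$ and $\sigma'_0,\dots,\sigma'_r$ of $H^0(K\otimes L^{-1})$ such that $\sigma_i$ and $\sigma'_i$ vanish to order exactly $i$ at $p$. For $0\leq s\leq r$, define
$$
\delta_s(L):=\det\big(\sigma_i(x_k)\big)\cdot\det\big(\sigma'_i(x_k)\big)\in I_{n-s}(K(-2sp)),
$$
where $s\leq i\leq r$ and $1\leq k\leq n-s$. Put $\delta_n(L):=1$. Up to nonzero constants, $\delta_0(L)$ is the polarization of $\delta(L)$, and $\partial_p\delta_s(L)=\delta_{s+1}(L)$.

We prove by descending induction on $s$ that the forms $\delta_s(L)$, for $L\in W^\circ$, span $I_{n-s}(K(-2sp))$. This is trivial for $s=n$, and by \eqref{eq:ideal} the case $s=0$ gives the theorem. Let $s\leq r$ and assume the statement for $s+1$. With $a=n-s$ and $B=K(-2sp)$, the map
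$$
\partial_p\colon I_a(B)\longrightarrow I_{a-1}(B(-2p))
$$
is then surjective. Let $\phi\in I_a(B)^*$ vanish on all $\delta_s(L)$. We must show that $\phi=0$.

The linear form induced by $[\phi]$ at $L\in W^\circ$ takes the value $\phi(\delta_s(L))=0$ on a generator. By Proposition \ref{prop:key}, $c[\phi]=0$. By Lemma \ref{lem:trace}(1), $[\phi\circ\tr]=0$. Since $g>2n$, the curve $C$ has no pencil of degree $a+1\leq n+1$. Proposition \ref{prop:casimir} therefore gives $\phi\circ\tr=0$. By Lemma \ref{lem:trace}(2) and \eqref{eq:partial}, $\phi$ vanishes on $\ker\partial_q$ for all $q\neq p$.

Trivialize $B$ near $p$, and view the $\partial_q$ as an algebraic family of linear maps $I_a(B)\to S^{a-1}H^0(B)$. For $q$ near $p$, semicontinuity and the surjectivity of $\partial_p$ give
$$
\rk\partial_p\leq\rk\partial_q\leq\dim I_{a-1}(B(-2q))\leq\dim I_{a-1}(B(-2p))=\rk\partial_p .
$$
So the kernels of the $\partial_q$ form a vector bundle near $p$, and $\phi$ vanishes on $\ker\partial_p$ as well. Thus $\phi=\phi'\circ\partial_p$ for a linear form $\phi'$ on $I_{a-1}(B(-2p))$. This form vanishes on every $\delta_{s+1}(L)$. By the induction hypothesis $\phi'=0$, and hence $\phi=0$.
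\end{proof}

\begin{remark}
The hypothesis $\rho\geq 3r$ enters only through the injectivity of the first map in \eqref{eq:two}. We do not know whether Theorem \ref{thm:main} holds for $(r+1)^2\leq g<(r+1)^2+3r$. The theorem concerns the equations of least degree, and it makes no claim about generators of $I(\Sigma_{r-1})$ of higher degree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, preprint (2025).

\bibitem{AW} K. Akin and J. Weyman, \emph{Minimal free resolutions of determinantal ideals and irreducible representations of the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Algebra \textbf{197} (1997), 559--583.

\bibitem{AM} A. Andreotti and A. L. Mayer, \emph{On period relations for abelian integrals on algebraic curves}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{21} (1967), 189--238.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

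\bibitem{AH} E. Arbarello and J. Harris, \emph{Canonical curves and quadrics of rank 4}, Compositio Math. \textbf{43} (1981), 145--179.

\bibitem{Deligne} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968), 107--126.

\bibitem{ENP1} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem{ENP2} L. Ein, W. Niu and J. Park, \emph{Some local and global properties of secant varieties of nonsingular projective curves}, arXiv:2604.26054.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{EKS} D. Eisenbud, J. Koh and M. Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

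\bibitem{Gieseker} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem{Green} M. Green, \emph{Quadrics of rank four in the ideal of a canonical curve}, Invent. Math. \textbf{75} (1984), 85--104.

\bibitem{Izadi} E. Izadi, \emph{Fonctions th\^eta du second ordre sur la jacobienne d'une courbe lisse}, Math. Ann. \textbf{289} (1991), 189--202.

\bibitem{Kempf} G. Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. (2) \textbf{98} (1973), 178--185.

\bibitem{Lascoux} A. Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

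\bibitem{PP} G. Pareschi and M. Popa, \emph{Generic vanishing and minimal cohomology classes on abelian varieties}, Math. Ann. \textbf{340} (2008), 209--222.

\bibitem{SV} R. Smith and R. Varley, \emph{Deformations of theta divisors and the rank 4 quadrics problem}, Compositio Math. \textbf{76} (1990), 367--398.

\bibitem{Teixidor} M. Teixidor i Bigas, \emph{On translation invariance for $W^r_d$}, J. Reine Angew. Math. \textbf{385} (1988), 10--23.

\bibitem{Welters} G. E. Welters, \emph{The surface $C-C$ on Jacobi varieties and 2nd order theta functions}, Acta Math. \textbf{157} (1986), 1--22.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
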